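\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\title{Avoiding the zero-power trap:\\ a short proof with explicit bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A test for correlated regression errors may lose all its power as the correlation becomes strong. Preinerstorfer (2018) showed how to modify such a test so that its size is unchanged, its power tends to one under strong correlation, and its power elsewhere changes arbitrarily little. We give a short, self-contained proof of this theorem under the original assumptions. The limiting power is obtained from Markov's inequality, and the uniform approximation of the power function from a pointwise comparison of two Gaussian densities. Neither subsequences nor convergence of probability measures are needed, and both conclusions come with explicit finite-sample bounds.
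\end{abstract}

\section{Introduction}\label{sec:intro}

Strong correlation among the errors of a linear regression can be almost invisible to the tests designed to detect it. For some design matrices the rejection probability tends to zero as the correlation parameter approaches the end of its range. This ``zero-power trap'' was established for the Durbin-Watson test by \citet{K85} and for Cliff-Ord-type tests by \citet{K05}. General invariant tests were studied by \citet{M10}, whose results were corrected and extended by \citet{PP17}.

A remedy is due to \citet{P18}, who adapted the power enhancement principle of \citet{FLY15}, see also \citet{KP19}, to finite samples. One runs the initial test at level~$\alpha-\varepsilon$ and spends the remaining~$\varepsilon$ on a test aimed at the direction in which the errors concentrate. His main result, Theorem~4.6, has two parts.\footnote{Statement numbers and descriptions of proofs refer to the arXiv version of that article.} First, the combined test has limiting power one for every~$\varepsilon$. Second, as~$\varepsilon \to 0$ its power function converges to that of the initial test, uniformly over sets of alternatives on which the normalized covariance matrix stays away from singularity.

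In the original proof, the only earlier one known to us, the first part is deduced from the general theory of limiting power in \citet{PP17}, through their Proposition~2.26. For the second part one extracts a subsequence of alternatives whose normalized covariance matrices converge, and obtains a total variation limit from Scheff\'e's lemma. Convergence of the tests in mean is then carried from the null distribution to this limit by contradiction, using two further subsequences and absolute continuity.

We replace each of these arguments by an inequality. In suitable coordinates the auxiliary test compares one squared residual with the sum of the other squared residuals, so Markov's inequality gives the first part. For the second part, scale the covariance matrix of the residuals so that its largest eigenvalue is one. Their density is then at most a constant times the standard Gaussian density, \emph{everywhere}. Hence invariant tests that are close in mean under the null are close under the alternative, and there is no limiting distribution to construct.

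The tools are classical. The density comparison amounts to bounding the angular Gaussian density familiar from \citet{King80} and \citet{T87}, although we do not need its formula. Rescaling by the largest eigenvalue is the device by which \citet{PP17} obtain their concentration effect, and our first inequality quantifies that effect for one particular test. From \citet{P18} we take the construction of the test, and the observation that equal sizes and continuity in the level make the two tests close in mean under the null. Our contribution is the shorter route to the theorem and the bounds it produces.

\smallskip

Section~\ref{sec:fram} sets up the model. Section~\ref{sec:avoid} defines the modified test and states the theorem. Section~\ref{sec:ex} shows by an example that the approximation bound is sharp, and Section~\ref{sec:concl} concludes. The proofs, including the existence of the modified test, are in Appendix~\ref{app:proofs}. They use no result from the articles cited above.

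\section{Framework}\label{sec:fram}

The setting, and most of the notation, is that of \citet{P18}.

\subsection{Model and testing problem}

Let~$X \in \R^{n \times k}$ be a fixed matrix of rank~$k$, where~$0<k<n-1$, and let
\[
\mathbf{y} = X\beta + \mathbf{u}, \qquad \mathbf{u} \sim N(0, \sigma^2 \Sigma(\rho)).
\]
The unknown parameters are~$\beta \in \R^k$,~$\sigma>0$ and~$\rho \in [0,a)$, for a given~$a>0$. The matrices~$\Sigma(\rho)$ are known, symmetric and positive definite, with~$\Sigma(0) = I_n$. They need not depend continuously on~$\rho$. We write~$E_{\beta,\sigma,\rho}$ for expectation under the law of~$\mathbf{y}$, and test~$\rho = 0$ against~$\rho>0$. A test is a Borel function~$\varphi: \R^n \to [0,1]$, and its size is~$\sup_{\beta, \sigma} E_{\beta,\sigma,0}(\varphi)$.

\subsection{Notation and invariance}

Let~$x^+ = \max(x,0)$ and~$x^- = (-x)^+$, and let~$\lambda_{\max}$ denote the largest eigenvalue. The symbol~$\|\cdot\|$ stands for the Euclidean norm of a vector and for any fixed norm on matrices. Put~$m = n-k \geq 2$, and let the rows of~$C \in \R^{m \times n}$ be an orthonormal basis of~$\spn(X)^{\bot}$. Then~$\Pi = C'C$ is the orthogonal projection onto that space,
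\[
\Omega(\rho) := C\Sigma(\rho)C'
\]
is positive definite, and~$\Omega(0) = I_m$.

A function~$f$ on~$\R^n$ is called \emph{invariant} if~$f(\gamma y + X\theta) = f(y)$ for all~$y \in \R^n$,~$\gamma \neq 0$ and~$\theta \in \R^k$. Such a function satisfies~$f(y) = f(\gamma C'Cy)$ for every~$\gamma>0$. Since~$C\mathbf{y} \sim N(0,\sigma^2\Omega(\rho))$, for every invariant Borel function~$f \geq 0$ and \emph{every}~$t>0$ we have
\begin{equation}\label{eq:inv}
E_{\beta,\sigma,\rho}(f) = E f(C'\mathbf{z}), \qquad \text{where } \mathbf{z} \sim N(0, t\,\Omega(\rho)).
\end{equation}
In particular~$\beta$ and~$\sigma$ play no role, and we write~$E_\rho$ and~$P_\rho$ for expectations of invariant functions and probabilities of invariant events.

\section{Avoiding the zero-power trap}\label{sec:avoid}

An invariant test~$\varphi$ is caught in the zero-power trap if~$\liminf_{\rho \to a} E_\rho(\varphi) = 0$. The following assumption is maintained from now on.

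\begin{assumption}\label{as:e}
There is a vector~$e \notin \spn(X)$ such that~$\Sigma(\rho)/\lambda_{\max}(\Sigma(\rho)) \to ee'$ as~$\rho \to a$.
\end{assumption}

\subsection{Tests based on the direction~$e$}\label{sec:e}

Define the invariant statistic
\[
T(y) = (e'\Pi y)^2/\|\Pi y\|^2 \quad \text{for } y \notin \spn(X), \qquad T(y) = 0 \quad \text{otherwise}.
\]
It is denoted by~$T_{C_Xee'C_X'}$ in \citet{P18}. Put~$\tau = \|\Pi e\|^2>0$, and take~$\Pi e/\sqrt{\tau}$ as the first vector of the basis that defines~$C$. With~$z = Cy \neq 0$ we then have
\begin{equation}\label{eq:coord}
Ce = (\sqrt{\tau},0,\dots,0)' \qquad \text{and} \qquad T(y) = \frac{\tau z_1^2}{z_1^2+\dots+z_m^2}.
\end{equation}
Under the null,~$T/\tau$ therefore has the~$\mathrm{Beta}(1/2,(m-1)/2)$ distribution, whose density is positive on~$(0,1)$. So for each~$\varepsilon \in (0,1)$ exactly one~$\kappa(\varepsilon) \in (0,\tau)$ satisfies~$P_0(T>\kappa(\varepsilon)) = \varepsilon$. With~$q(\varepsilon) = \kappa(\varepsilon)/(\tau - \kappa(\varepsilon))$,
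\begin{equation}\label{eq:reject}
T(y) > \kappa(\varepsilon) \quad \Longleftrightarrow \quad z_1^2 > q(\varepsilon)(z_2^2+\dots+z_m^2).
\end{equation}
This is the usual two-sided~$t$-test for the significance of~$e$ as an additional regressor.

\subsection{Optimality-preserving tests}\label{sec:main}

Let~$\{\varphi_\alpha: \alpha \in (0,1)\}$ be a family of initial tests, possibly randomized. The conditions placed on it in \citet{P18} are:
\begin{enumerate}
\item[A.1:] Each~$\varphi_\alpha$ is invariant.
\item[A.2:] Each~$\varphi_\alpha$ has size~$\alpha$.
\item[A.3:] If~$\alpha \in (0,1)$ and~$\alpha_j \to \alpha$ with~$0<\alpha_j \leq \alpha$, then~$\varphi_{\alpha_j} \to \varphi_\alpha$ Lebesgue almost everywhere.
\end{enumerate}
For~$0<\varepsilon<\alpha<1$ and~$c \geq 0$ consider the test
\[
\psi_c = \min(\varphi_{\alpha-\varepsilon} + \mathbf{1}_{\{T>c\}},\, 1).
\]
It can be calibrated exactly, by the following statement (Proposition~4.5 in \citealp{P18}).

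\begin{proposition}\label{prop:crit}
Under~A.1 and~A.2 there is a smallest~$c \geq 0$ for which~$\psi_c$ has size~$\alpha$. This number~$c(\alpha,\varepsilon)$ lies in~$(0,\kappa(\varepsilon)]$, and every smaller~$c$ gives a size greater than~$\alpha$.
\end{proposition}

The modified test is~$\varphi^*_{\alpha,\varepsilon} := \psi_{c(\alpha,\varepsilon)}$. All we shall use about it is that it is invariant and satisfies
\begin{equation}\label{eq:three}
\varphi^*_{\alpha,\varepsilon} \geq \mathbf{1}_{\{T>\kappa(\varepsilon)\}}, \qquad \varphi^*_{\alpha,\varepsilon} \geq \varphi_{\alpha-\varepsilon}, \qquad E_0(\varphi^*_{\alpha,\varepsilon}) = \alpha.
\end{equation}
Our bounds involve the following quantities, where~$\Omega = \Omega(\rho)$:
\[
r(\rho) = \frac{\Omega_{22}+\dots+\Omega_{mm}}{\Omega_{11}}, \quad
K(\rho) = \left(\frac{\lambda_{\max}(\Omega)^m}{\det \Omega}\right)^{1/2}, \quad
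\delta(\varepsilon) = E_0\big[(\varphi_\alpha - \varphi_{\alpha-\varepsilon})^+\big].
\]
The limit statements in the next theorem are Theorem~4.6 of \citet{P18}. We obtain them from the two inequalities.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{as:e},~A.1 and~A.2 hold, and fix~$\alpha \in (0,1)$.
\begin{enumerate}
\item For all~$\varepsilon \in (0,\alpha)$ and all~$\beta$,~$\sigma$,~$\rho$,
\begin{equation}\label{eq:b1}
E_{\beta,\sigma,\rho}(\varphi^*_{\alpha,\varepsilon}) \geq 1 - 2\big(q(\varepsilon)\, r(\rho)\big)^{1/3}.
\end{equation}
Moreover,~$\lim_{\rho \to a} E_{\beta,\sigma,\rho}(\varphi^*_{\alpha,\varepsilon}) = 1$, so~$\varphi^*_{\alpha,\varepsilon}$ avoids the zero-power trap.
\item For all~$\varepsilon \in (0,\alpha)$ and all~$\beta$,~$\sigma$,~$\rho$,
\begin{equation}\label{eq:b2}
|E_{\beta,\sigma,\rho}(\varphi^*_{\alpha,\varepsilon}) - E_{\beta,\sigma,\rho}(\varphi_\alpha)| \leq K(\rho)\,\delta(\varepsilon).
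\end{equation}
Suppose that~A.3 holds as well, and that~$A \subseteq [0,a)$ is a set for which every matrix in the closure of~$\{\Sigma(\rho)/\|\Sigma(\rho)\|: \rho \in A\}$ is positive definite. Then
\[
\lim_{\varepsilon \to 0^+}\, \sup_{\beta \in \R^k}\, \sup_{\sigma>0}\, \sup_{\rho \in A}\, |E_{\beta,\sigma,\rho}(\varphi^*_{\alpha,\varepsilon}) - E_{\beta,\sigma,\rho}(\varphi_\alpha)| = 0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:nested}
If the family is nested, that is,~$\varphi_{\alpha-\varepsilon} \leq \varphi_\alpha$ almost everywhere, then~$\delta(\varepsilon) = \varepsilon$ by~A.2. This covers tests that reject for large values of a fixed statistic, such as the Cliff-Ord test. The modification then changes the power on~$A$ by at most~$\varepsilon \sup_{\rho \in A} K(\rho)$. This bound does not depend on the initial test or on~$\alpha$, and can be used to choose~$\varepsilon$. It may be conservative when~$m$ is large.
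\end{remark}

\begin{remark}
The extension to elliptical errors mentioned in \citet{P18} is covered too, for a standard reason \citep[cf.][]{King80}. Let~$\mathbf{u} = \sigma\Sigma(\rho)^{1/2}\mathbf{w}$, with~$\mathbf{w}$ spherically symmetric and almost surely nonzero. An invariant function of~$\mathbf{y}$ depends on~$\mathbf{w}$ only through~$\mathbf{w}/\|\mathbf{w}\|$, which is uniform on the sphere. All expectations above are thus the same as in the Gaussian model.
\end{remark}

\section{An explicit example}\label{sec:ex}

We show that the right-hand side of~\eqref{eq:b2} cannot be multiplied by a universal constant smaller than one. The example is not used in the proofs.

Take~$X = (0,0,1)'$,~$a = 1$ and~$\Sigma(\rho) = \diag(s^2,1,1)$, where~$s = 1/(1-\rho)$. Then~$e = (1,0,0)'$,~$\Omega(\rho) = \diag(s^2,1)$ and~$K(\rho) = s$. On~$(0,1)$ the normalized angle~$U = (2/\pi)\arccos\sqrt{T}$ has distribution function~$(2/\pi)\arctan(s\tan(\pi u/2))$ and density
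\[
h_s(u) = \frac{s}{\cos^2(\pi u/2) + s^2\sin^2(\pi u/2)}.
\]
In particular it is uniform under the null. The tests~$\varphi_\alpha = \mathbf{1}_{\{U>1-\alpha\}}$ are nested, satisfy~A.1--A.3, and have limiting power zero. The modified test rejects when~$U<\varepsilon$ or~$U>1-\alpha+\varepsilon$. Hence, as~$\varepsilon \to 0^+$,
\[
\frac{E_\rho(\varphi^*_{\alpha,\varepsilon}) - E_\rho(\varphi_\alpha)}{K(\rho)\,\delta(\varepsilon)}
= \frac{1}{s\varepsilon}\int_0^\varepsilon \big[h_s(u) - h_s(1-\alpha+u)\big]\,du
\;\longrightarrow\; 1 - \frac{h_s(1-\alpha)}{s},
\]
and this limit tends to one as~$\rho \to 1$.

\section{Conclusion}\label{sec:concl}

Both power properties of Preinerstorfer's test follow from invariance and the three relations in~\eqref{eq:three}. The covariance model enters through two numbers only. The variance ratio~$r(\rho)$ bounds the distance of the power from one, and the density ratio~$K(\rho)$ bounds its distance from the power of the initial test. Since the proof of~\eqref{eq:b2} makes no reference to~$T$, that bound applies to every invariant test of size~$\alpha$ that is pointwise at least~$\varphi_{\alpha-\varepsilon}$.

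\begin{thebibliography}{9}

\bibitem[Fan et al.(2015)]{FLY15}
Fan, J., Y. Liao, and J. Yao (2015). Power enhancement in high-dimensional cross-sectional tests. \emph{Econometrica} 83, 1497--1541.

\bibitem[King(1980)]{King80}
King, M. L. (1980). Robust tests for spherical symmetry and their application to least squares regression. \emph{Annals of Statistics} 8, 1265--1271.

\bibitem[Kock and Preinerstorfer(2019)]{KP19}
Kock, A. B. and D. Preinerstorfer (2019). Power in high-dimensional testing problems. \emph{Econometrica} 87, 1055--1069.

\bibitem[Kr\"amer(1985)]{K85}
Kr\"amer, W. (1985). The power of the Durbin-Watson test for regressions without an intercept. \emph{Journal of Econometrics} 28, 363--370.

\bibitem[Kr\"amer(2005)]{K05}
Kr\"amer, W. (2005). Finite sample power of Cliff-Ord-type tests for spatial disturbance correlation in linear regression. \emph{Journal of Statistical Planning and Inference} 128, 489--496.

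\bibitem[Martellosio(2010)]{M10}
Martellosio, F. (2010). Power properties of invariant tests for spatial autocorrelation in linear regression. \emph{Econometric Theory} 26, 152--186.

\bibitem[Preinerstorfer(2018)]{P18}
Preinerstorfer, D. (2018). How to avoid the zero-power trap in testing for correlation. arXiv:1812.10752. Journal version in \emph{Econometric Theory}, published online in 2021.

\bibitem[Preinerstorfer and P\"otscher(2017)]{PP17}
Preinerstorfer, D. and B. M. P\"otscher (2017). On the power of invariant tests for hypotheses on a covariance matrix. \emph{Econometric Theory} 33, 1--68.

\bibitem[Tyler(1987)]{T87}
Tyler, D. E. (1987). Statistical analysis for the angular central Gaussian distribution on the sphere. \emph{Biometrika} 74, 579--589.

\end{thebibliography}

\begin{center}
{\LARGE\textbf{Appendix}}
\end{center}

\appendix

\section{Proofs for results in Section~\ref{sec:avoid}}\label{app:proofs}

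\begin{proof}[Proof of Proposition~\ref{prop:crit}]
By invariance, the size of~$\psi_c$ is~$g(c) = E_0(\psi_c)$. For~$c<c'$ we have~$0 \leq g(c) - g(c') \leq P_0(c<T\leq c')$. Since~$T$ has a density under the null,~$g$ is non-increasing and continuous. Furthermore,~$g(0) = 1>\alpha$ and~$g(\kappa(\varepsilon)) \leq (\alpha-\varepsilon)+\varepsilon = \alpha$. So the closed set~$\{c \geq 0: g(c) = \alpha\}$ has a least element, which lies in~$(0,\kappa(\varepsilon)]$, and~$g>\alpha$ to the left of it.
\end{proof}

\begin{lemma}\label{lem:dom}
For every invariant Borel function~$f \geq 0$ and every~$\rho \in [0,a)$,
\[
E_\rho(f) \leq K(\rho)\,E_0(f).
\]
\end{lemma}

\begin{proof}
The eigenvalues of~$S = \Omega(\rho)/\lambda_{\max}(\Omega(\rho))$ lie in~$(0,1]$, so~$z'S^{-1}z \geq z'z$ for all~$z \in \R^m$. As~$(\det S)^{-1/2} = K(\rho)$, the densities of~$N(0,S)$ and~$N(0,I_m)$ satisfy
\[
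\frac{\exp(-z'S^{-1}z/2)}{(2\pi)^{m/2}(\det S)^{1/2}} \leq K(\rho)\,\frac{\exp(-z'z/2)}{(2\pi)^{m/2}}.
\]
Multiply by~$f(C'z)$, integrate, and apply~\eqref{eq:inv} to each side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1.) Let~$\mathbf{z} \sim N(0,\Omega(\rho))$ and put
\[
Z = \mathbf{z}_1/\sqrt{\Omega_{11}}, \qquad R = q(\varepsilon)(\mathbf{z}_2^2+\dots+\mathbf{z}_m^2)/\Omega_{11}, \qquad \eta = \big(q(\varepsilon)\,r(\rho)\big)^{1/3}>0.
\]
The variable~$Z$ is standard Gaussian, so its density is less than~$1/2$, and~$R \geq 0$ has mean~$\eta^3$. By the first relation in~\eqref{eq:three}, together with~\eqref{eq:inv},~\eqref{eq:reject} and Markov's inequality,
\[
1 - E_\rho(\varphi^*_{\alpha,\varepsilon}) \leq \Pr(Z^2 \leq R) \leq \Pr(|Z| \leq \eta) + \Pr(R>\eta^2) \leq 2\eta.
\]
This is~\eqref{eq:b1}. Assumption~\ref{as:e} and~\eqref{eq:coord} give
\[
\Omega(\rho)/\lambda_{\max}(\Sigma(\rho)) \to Cee'C' = \diag(\tau,0,\dots,0) \quad \text{as } \rho \to a.
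\]
Since~$\tau>0$, it follows that~$r(\rho) \to 0$, and the power tends to one.

\smallskip

2.) Put~$D = \varphi^*_{\alpha,\varepsilon} - \varphi_\alpha$. By~\eqref{eq:three} and~A.2 we have~$E_0(D) = 0$ and~$D^- \leq (\varphi_\alpha - \varphi_{\alpha-\varepsilon})^+$, whence
\[
E_0(D^+) = E_0(D^-) \leq \delta(\varepsilon).
\]
The functions~$D^+$ and~$D^-$ are invariant, so by Lemma~\ref{lem:dom} both~$E_\rho(D^+)$ and~$E_\rho(D^-)$ lie in~$[0,K(\rho)\delta(\varepsilon)]$. Their difference is~$E_\rho(D)$, which proves~\eqref{eq:b2}.

Under~A.3, bounded convergence gives~$\delta(\varepsilon) \to 0$ as~$\varepsilon \to 0^+$. Finally,~$K(\rho)$ is a continuous function of the positive definite matrix~$\Sigma(\rho)$, and is unchanged when that matrix is multiplied by a positive number. The closure of~$\{\Sigma(\rho)/\|\Sigma(\rho)\|: \rho \in A\}$ is a compact set of positive definite matrices, so~$K$ is bounded on~$A$. The uniform convergence now follows from~\eqref{eq:b2}.
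\end{proof}

\end{document}
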